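# Complete coherent control of ultracold chemistry at a Förster resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one phase of a rotational qutrit switches the total reaction rate of a two-dimensional gas of polar molecules on and off at a Förster resonance. All molecules are prepared in the same unentangled state. Only one of the six collision channels they populate is attractive, and destructive interference can empty it. In the planar limit of the resonant dipolar model, the visibility is exactly one at every energy and in every partial wave, for bosons and fermions. At finite confinement, we prove that the residual rate is exponentially small, whatever the short-range chemistry. A fast cycle of twelve microwave rotations extends the extinction to any number of molecules and elastic collisions, and cancels the dephasing caused by field detuning.

---

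Ultracold polar molecules allow a chemical reaction to be studied with reactants in a single quantum state [1] and with state-resolved products [2]. Their encounters can be regulated by the dipolar interaction, for instance by confining them to a plane where they repel each other [3,4] or by tuning an electric field near a Förster resonance [5]. Coherent control offers a different handle: the relative phases of a superposition of reactant states [6]. Complete control has been predicted for state-to-state cross sections in the s-wave regime, and strong control for some total cross sections [7]. Interference has also suppressed photoassociation in a spin-1 condensate, through a selection rule of the molecular level addressed [8].

Total rates are hard to control because they sum over partial waves, over products, and over "satellite" channels that do not interfere. Zhang et al. [9] recently obtained complete control of the total cross section from exchange symmetry, for two differently prepared ensembles of identical fermions in the s-wave limit. Their visibility is lower for unentangled bosons and is lost when even and odd partial waves contribute equally. Delarue and Quéméner [10] proposed preparing a single gas in a rotational qutrit at a Förster resonance. They predicted changes of up to a factor of five in nonreactive rates, but no interference in the overall reactive rate.

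In this study, we show that the overall reactive rate does interfere in that setting, and that it can be extinguished together with all its satellites. This requires neither entanglement, nor a restriction to one partial wave, nor a selection rule in the reaction. We also show how to maintain the extinction beyond the first collision.

We consider identical rigid rotors with dipole moment $d$ and rotational constant $B$ in a static field $E$ along $z$. The three lowest dressed states with $m_j=0$ are denoted $|0\rangle,|1\rangle,|2\rangle$. Their energies are equally spaced at $dE/B=3.244$, which is 12.5 kV/cm for KRb. Every molecule is prepared in $\sum_iC_i|i\rangle$, and we write

$$p_i=|C_i|^2,\qquad \phi=\arg\big(C_0C_2/C_1^2\big).$$

A pair then occupies the symmetric states $00$, $01+$, $11$, $02+$, $12+$ and $22$, where $|ij+\rangle=(|ij\rangle+|ji\rangle)/\sqrt2$.

We keep the dipolar couplings that conserve the internal energy. This is the resonant two-level model of Ref. [11], extended to the satellites. With $4\pi\epsilon_0=1$, and apart from the threshold energies, the relative motion obeys

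$$H=\frac{p^2}{2\mu}+\frac{\mu\omega^2z^2}{2}+W(r)+D\,\frac{1-3\cos^2\theta}{r^3}. \tag{1}$$

Here $\mu$ is the reduced mass, $\omega$ is the confinement frequency, and $W$ is a short-range absorbing interaction, taken for now to be the same in all channels. The operator $D$ has elements $\langle i'j'|D|ij\rangle=d_{i'i}d_{j'j}\,\delta_{i+j,i'+j'}$, where $d_{ij}$ are the matrix elements of the $z$ component of the dipole. It is diagonal in the four satellites. In the basis $(11,02+)$ it reads (Sec. A of the Supplemental material)

$$D=\begin{pmatrix}d_{11}^2&\sqrt2\,d_{01}d_{12}\\ \sqrt2\,d_{01}d_{12}&d_{00}d_{22}+d_{02}^2\end{pmatrix}
=d^2\begin{pmatrix}0.021&0.250\\0.250&-0.094\end{pmatrix}. \tag{2}$$

Its eigenvectors are

$$|+\rangle=\cos\alpha|11\rangle+\sin\alpha|02+\rangle,\qquad |-\rangle=-\sin\alpha|11\rangle+\cos\alpha|02+\rangle,$$

with $\alpha=38.5^\circ$. Away from resonance the corresponding states are adiabatic and depend on position [11]. At resonance they do not, so Eq. (1) separates exactly into six scalar problems. The total reactive rate coefficient is (Sec. B)

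$$\beta_{re}=\sum_\nu w_\nu\,\beta(\lambda_\nu), \tag{3}$$

where $\beta(\lambda)$ is the rate for structureless dipoles of strength $\lambda$. The weights $w_\nu$ and strengths $\lambda_\nu$ are listed in Table I.

**Table I.** The six eigenchannels. The numerical values hold for any rigid rotor at this resonance.

| $\nu$ | weight $w_\nu$ | strength $\lambda_\nu$ | $\lambda_\nu/d^2$ |
|---|---|---|---|
| $00$ | $p_0^2$ | $d_{00}^2$ | $+0.357$ |
| $01+$ | $2p_0p_1$ | $d_{00}d_{11}+d_{01}^2$ | $+0.032$ |
| $12+$ | $2p_1p_2$ | $d_{11}d_{22}+d_{12}^2$ | $+0.287$ |
| $22$ | $p_2^2$ | $d_{22}^2$ | $+0.029$ |
| $+$ | $\lvert\cos\alpha\,C_1^2+\sqrt2\sin\alpha\,C_0C_2\rvert^2$ | $\lambda_+$ | $+0.221$ |
| $-$ | $\lvert\sin\alpha\,C_1^2-\sqrt2\cos\alpha\,C_0C_2\rvert^2$ | $\lambda_-$ | $-0.293$ |

Five of the six channels, including every satellite, are repulsive in the plane. The weight of the attractive channel is the square of a two-path amplitude, and the phase that cancels it is independent of energy, partial wave and product. This is why the interference survives every sum. The cross term is missing from the reactive rate of Ref. [10], for a reason given in Sec. B.

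First, let us choose populations that balance the two paths:

$$\sqrt{2p_0p_2}=p_1\tan\alpha. \tag{4}$$

Then $w_-=4p_1^2\sin^2\alpha\,\sin^2(\phi/2)$, while $w_++w_-$ and the satellite weights do not depend on $\phi$. The rate for molecules in $|1\rangle$ alone is $\beta_{11}=\cos^2\alpha\,\beta(\lambda_+)+\sin^2\alpha\,\beta(\lambda_-)$. Equation (3) therefore becomes

$$\beta_{re}(\phi)=\beta_{re}(0)+4p_1^2\,\big[\beta_{11}-\beta(\lambda_+)\big]\sin^2\frac\phi2. \tag{5}$$

The "dark" value $\beta_{re}(0)$ involves repulsive channels only.

The resonant pulse of Ref. [10] satisfies Eq. (4) when $p_1=0.452$, so that $4p_1^2=0.82$. That pulse produces $\phi=\pi$, the maximum of the fringe. A brief excursion of the field creates a defect $\delta=\varepsilon_0+\varepsilon_2-2\varepsilon_1$ and shifts $\phi$ by $-\int\delta\,dt/\hbar$ without changing the populations.

In the planar limit the interaction is $\lambda/\rho^3$, with $\rho$ the in-plane distance, and the molecules react on contact. The reaction probability is then zero for $\lambda>0$ and strictly positive for $\lambda<0$, at every energy and in every partial wave (Sec. C). Hence

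$$\boxed{\ \beta_{re}(\phi)=4p_1^2\,\beta_{11}\,\sin^2\frac\phi2\ ,\qquad \beta_{11}>0.\ } \tag{6}$$

The visibility is exactly one for both statistics, and thermal averaging does not reduce it.

At finite confinement, repulsive dipoles can still tunnel to a head-to-tail configuration. Define $\ell=\sqrt{\hbar/\mu\omega}$, $a=\mu|\lambda|/\hbar^2$ and $s=(6a/\ell)^{1/5}$. For $\lambda>0$ the potential has the constant value $\hbar\omega s^2/6$ on the sphere of radius $r_s=s\ell$. In Sec. D we prove that, for $s\ge1$, the thermal rate obeys

$$\beta(\lambda)\le A\,\frac\hbar\mu\,s^7e^{-cs^2}, \tag{7}$$

where $A$ and $c>0$ depend only on $\hbar\omega/k_BT$. The power $(a/\ell)^{2/5}$ in the exponent is known from semiclassical theory [3]. The bound adds that the dynamics inside the sphere may be arbitrary: it may mix channels, quench rotational states or support resonances.

The dark state populates one channel at each threshold, so its rate is a weighted mean of five such terms. It thus falls exponentially with $(a/\ell)^{2/5}$. Meanwhile, by Eq. (5), the bright state keeps 82% of the ordinary resonant rate $\beta_{11}$, up to equally small terms.

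Secondly, we address how long the control lasts. As in Ref. [10], Eq. (5) is an initial rate. Elastic collisions dephase rotational superpositions [12], after which new pairs can enter attractive channels. A residual defect also makes $\phi$ drift, and in KRb $\delta/h$ changes by about 0.2 MHz per V/cm. One pulse cycle removes both effects.

Regard $|0\rangle,|1\rangle,|2\rangle$ as the states $-1,0,+1$ of a pseudospin 1. Apply twelve rotations per period $\tau_c$, which steer its quantization axis through the vertices of an icosahedron. These rotations can be composed from pulses at the single Förster frequency (Sec. E). Symmetrization by pulses [13], including Platonic sequences [14], is an established method. It has recently been applied to spin models of molecular qutrits, including this ladder [15]. Here we apply it to the chemistry of moving molecules.

The cycle averages the defect and the differential light shifts to state-independent terms. It turns $D$ into

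$$\bar D=g_0P_0+g_1P_1+g_2P_2,\qquad g_2=+0.185\,d^2,\qquad g_0=-0.291\,d^2, \tag{8}$$

where $P_F$ projects on the total pseudospin $F$ of a pair.

Now take a spin-coherent qutrit $|\xi\rangle\propto|0\rangle+\sqrt2\,\xi|1\rangle+\xi^2|2\rangle$. Every pair in $|\xi\rangle^{\otimes N}$ has $F=2$. For any $N$, any motional state $\Phi$ and any time, the averaged $N$-body Hamiltonian $\bar H$ therefore gives

$$e^{-i\bar Ht/\hbar}\,|\xi\rangle^{\otimes N}\Phi=|\xi\rangle^{\otimes N}\,e^{-iH_st/\hbar}\,\Phi. \tag{9}$$

Here $H_s$ describes structureless dipoles of strength $g_2>0$. This is the invariance of the maximal-spin manifold familiar from Heisenberg models [16].

The gas can thus collide and thermalize while its qutrits stay pure and dark. In the planar limit it never reacts. We prove in Sec. E that the pulsed evolution converges to Eq. (9) as $\tau_c\to0$, with an error of order $\tau_ct$ for trapped eigenstates.

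The phase control remains. A pair of qutrits has singlet weight $|C_1^2-2C_0C_2|^2/3$. For $p_0=p_2=1/4$ and $p_1=1/2$, the averaged Hamiltonian gives

$$\beta_{re}(\phi)=\beta(g_2)+\tfrac13\big[\beta(g_0)-\beta(g_2)\big]\sin^2\frac\phi2. \tag{10}$$

At $\phi=0$ the state is spin coherent and Eq. (9) applies. At other phases Eq. (10) is an initial rate. The cycle also replaces the two weakly repulsive satellites of Table I by channels about six times stronger.

Finally, we ask whether interference can also raise a rate. For any exit channel $f$, and independently of Eq. (1), the contribution of the resonant states to the rate is a nonnegative quadratic form in $C_{11}=C_1^2$ and $C_{02+}=\sqrt2C_0C_2$. Its square root is at most

$$|C_{11}|\sqrt{\beta_{11\to f}}+|C_{02+}|\sqrt{\beta_{02+\to f}}.$$

Since $|C_{11}|+\sqrt2|C_{02+}|=p_1+2\sqrt{p_0p_2}\le1$, we obtain

$$\beta_{11/02+\to f}\le\max\big(\beta_{11\to f},\ \tfrac12\beta_{02+\to f}\big). \tag{11}$$

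The two values are reached by $|1\rangle$ and by $(|0\rangle+|2\rangle)/\sqrt2$, neither of which involves interference. This caps the enhancement of entangled-pair production suggested in Ref. [10]. It also shows that, in the planar limit and without the cycle, qutrits span exactly the range $0\le\beta_{re}\le\beta_{11}$. No further gain is possible at either end.

We now state the limits of these results.

- The constants in Eq. (7) are crude, and practical suppression factors require close-coupling calculations. For orientation, NaCs at $\omega=2\pi\times20$ kHz has a barrier of about 0.8 μK in the weakest satellite and 1.7 μK under the cycle. KRb has only $s^2\approx1.7$ under the cycle and would show partial extinction.
- Off-resonant couplings are neglected outside $r_s$. We estimate their mixing amplitudes at about $10^{-3}$ for NaCs.
- At finite confinement, the bright rate is related to $\beta_{11}$ by Eq. (5), but we do not bound it independently from below.
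- The pulses are treated as perfect and instantaneous. For the attractive channel, averaging stops where the interaction reaches $\hbar/\tau_c$, and Eq. (10) counts the flux arriving there as captured. This is reasonable because the singlet is unchanged by the pulses and has squared overlap 0.997 with $|-\rangle$.

In conclusion, the planar chemistry of a Förster qutrit proceeds through a single attractive eigenchannel, which one phase can empty. This gives complete coherent control of a total reaction rate in one unentangled gas, for both statistics and beyond the regime of a single partial wave. A fast icosahedral cycle turns the two-body dark state into a dark state of the whole gas. Since the signal is the total loss of molecules, no detection of products is needed.

## Supplemental material

### A. Dipole moments at the Förster resonance

In the basis $|j,0\rangle$, the rotor Hamiltonian divided by $B$ is tridiagonal. Its diagonal is $j(j+1)$ and its off-diagonal is $-xc_j$, with

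$$x=\frac{dE}{B},\qquad c_j=\frac{j+1}{\sqrt{(2j+1)(2j+3)}}.$$

At $x=3.244$, a hand evaluation of its continued fraction gives the following eigenvectors $v^{(i)}$. They can be checked by substitution. Higher components are below 0.003.

| state | $\varepsilon/B$ | $j=0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|
| 0 | −1.236 | 0.8274 | 0.5462 | 0.1301 | 0.0163 | 0.0013 |
| 1 | 2.516 | −0.5491 | 0.7376 | 0.3869 | 0.0682 | 0.0064 |
| 2 | 6.268 | 0.1179 | −0.3944 | 0.8731 | 0.2595 | 0.0311 |

From $d_{ik}=d\sum_jc_j\big(v^{(i)}_jv^{(k)}_{j+1}+v^{(i)}_{j+1}v^{(k)}_j\big)$ we obtain, in units of $d$,

$$d_{00}=0.597,\quad d_{11}=-0.146,\quad d_{22}=-0.171,$$
$$d_{01}=0.346,\quad d_{12}=0.512,\quad d_{02}=0.093.$$

For KRb ($d=0.574$ D), this gives $d_{01}=0.198$ D and $d_{12}=0.294$ D. The values in Ref. [10] are 0.198 D and 0.293 D.

Equation (2) and Table I follow. The only satellite sign that results from a competition is $\lambda_{01+}/d^2=0.119-0.087$, and its margin is far larger than the rounding error.

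### B. Eigenchannels. Overall reactive rate coefficient

At resonance, each eigenvector $|\nu\rangle$ of $D$ has a definite threshold energy $\varepsilon_\nu$. An initial state $\sum_\nu A_\nu|\nu\rangle\Phi$ therefore evolves into

$$\sum_\nu A_\nu e^{-i\varepsilon_\nu t/\hbar}|\nu\rangle\,\Phi_\nu(t),$$

where $\Phi_\nu$ obeys Eq. (1) with $D$ replaced by $\lambda_\nu$. The survival probability is $\sum_\nu|A_\nu|^2\|\Phi_\nu(t)\|^2$, which proves Eq. (3) with $w_\nu=|A_\nu|^2$.

Equivalently, the nonreactive scattering matrix is $S=\sum_\nu|\nu\rangle\langle\nu|\otimes S(\lambda_\nu)$. Let $\mathcal P_\pm$ be the reaction probabilities of the channels $\pm$ for a given incoming wave. Then

$$\sum_{f\ \text{nonreactive}}S^*_{f,11}S_{f,02+}=\sin\alpha\cos\alpha\,(\mathcal P_--\mathcal P_+). \tag{S1}$$

The Supplemental material of Ref. [10] omits this cross term when it derives the overall reactive probability. However, the two columns of the scattering matrix are orthogonal only when the reaction products are included in the sum. In the planar limit, with the populations of Eq. (4), the omitted term is as large as the sum of the terms kept.

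The pulse of Ref. [10] gives $C_1=\cos\eta$, $C_0=-i\sin\Theta\sin\eta$ and $C_2=-i\cos\Theta\sin\eta$, with $\cot\Theta=\chi=d_{12}/d_{01}=1.48$. Thus $\phi=\pi$. Equation (4) becomes

$$\tan^2\eta=\frac{\tan\alpha}{\sqrt2\sin\Theta\cos\Theta}=1.214,$$

that is, $p_1=0.452$.

### C. Reaction probabilities in the planar limit

For wavevector $k$ and partial wave $m$, the radial equation is

$$(\rho\,\partial_\rho)^2R+\Big(k^2\rho^2-\operatorname{sgn}(\lambda)\frac{2a}{\rho}-m^2\Big)R=0. \tag{S2}$$

The radial flux $2\pi(\hbar/\mu)\,\mathrm{Im}(R^*\rho\,\partial_\rho R)$ is independent of $\rho$. The rate coefficient is $\beta=(2\hbar/\mu)\sum_m\mathcal P_m$, with even $m$ for bosons and odd $m$ for fermions. Set $y=2\sqrt{2a/\rho}$.

For $\lambda>0$, the solutions behave as $\rho^{1/4}e^{\pm y}$ near the origin. Only the decaying one is square integrable. It is real up to a constant factor and carries no flux. Hence $\mathcal P_m=0$ for all $k$ and $m$.

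For $\lambda<0$, they behave as $\rho^{1/4}e^{\pm iy}$. Absorption on contact selects $\rho^{1/4}e^{iy}$, which carries a nonzero inward flux. Hence $\mathcal P_m>0$ for all $k>0$ and all $m$. Together with Eq. (5), this proves Eq. (6).

The size of the bright rate follows from the usual threshold matching. At $k=0$ the absorbed solution is $H^{(1)}_{2|m|}(y)$, with inward flux $2\hbar/\mu$. At large $\rho$ it tends to $-i\rho/(2\pi a)$ for $|m|=1$. For $m=0$ it tends to $1+(i/\pi)[\ln(2a/\rho)+2\gamma]$, where $\gamma$ is Euler's constant. Matching to free waves for $ka\ll1$ gives

$$\mathcal P_{\pm1}\simeq2\pi^2(ka)^2,\qquad \mathcal P_0\simeq\frac{8\pi^2}{9\pi^2+4(\ln ka+3\gamma)^2}.$$

For $ka\gg1$, the waves with $m^2<3(ka)^{2/3}$ have no barrier. Counting them gives the Langevin rate $\beta\simeq2\sqrt3\,(\hbar/\mu)(ka)^{1/3}$.

### D. Bound on the dark rate at finite confinement

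We use units with $\hbar=\mu=\omega=1$ and set $b=\hbar\omega/k_BT$. Below, $A$ denotes constants that depend only on $b$. A repulsive channel has $\lambda=s^5/6$, and its long-range potential is

$$V=\frac{s^5}{6r^3}+\frac{\cos^2\theta}{2}\Big(r^2-\frac{s^5}{r^3}\Big). \tag{S3}$$

Thus $V=s^2/6$ on the sphere $r=s$, and $V\ge s^5/(6r^3)$ outside it.

We make two assumptions about the true dynamics. Its propagator $U(t,t')$ does not increase the norm. Its generator $H$ acts as $-\Delta/2+V$ on wavefunctions of this channel that vanish for $r<s$. Inside the sphere, $H$ may be multichannel, absorbing and time dependent.

Let $V_0=V$ for $r\ge s$ and $V_0=s^2/6$ for $r<s$. Then $V_0\ge0$ everywhere, and $V_0\ge s^2/162$ for $r\le3s$. Place $H_0=-\Delta/2+V_0$ in a large in-plane box with hard walls. Call its eigenfunctions $\varphi_n$ and its eigenvalues $E_n\ge0$, and let $\varrho=e^{-bH_0}$. All estimates below are uniform in the size of the box.

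Choose a smooth cutoff $0\le u(r)\le1$ equal to 0 for $r\le5s/4$ and to 1 for $r\ge7s/4$, with derivatives bounded uniformly in $s\ge1$. The operator

$$X=u\varrho u/\zeta,\qquad \zeta=[4\pi b\sinh(b/2)]^{-1},$$

describes thermal pairs at unit areal density, since $\zeta$ is the free partition function per unit area.

The number of pairs removed from the channel up to time $t$, by any process, is at most the trace norm $\|X(t)-X\|_1$, where $X(t)=U(t,0)XU^\dagger(t,0)$. The rate coefficient is that number divided by $t$, in the limit of a large box and then of long times. For identical molecules one keeps a single parity and multiplies by two.

Define $K=[-\Delta/2,u]$. This first-order operator is supported inside the shell $\Sigma=\{s<r<2s\}$. Because $Hu\varphi_n=E_nu\varphi_n+K\varphi_n$,

$$HX-XH^\dagger=(K\varrho u-u\varrho K^\dagger)/\zeta .$$

Duhamel's formula and $\|U\|\le1$ then give $\|X(t)-X\|_1\le2t\|K\varrho\|_1/\zeta$. Therefore

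$$\beta\le4\|K\varrho\|_1/\zeta. \tag{S4}$$

The short-range dynamics no longer appears.

To estimate the trace norm, write

$$K\varrho=\big[1_\Sigma(1-\Delta)^{-1}\big]\big[(1-\Delta)K\varrho\big],$$

and bound it by the product of the two Hilbert–Schmidt norms. The squared norm of the first factor is $|\Sigma|/8\pi\le As^3$.

For the second factor, note that $\Delta\varphi_n=2(V-E_n)\varphi_n$ on $\Sigma$, where $V$ and $\nabla V$ are $O(s^2)$. Interior elliptic regularity, applied twice on balls of fixed radius, gives

$$\|(1-\Delta)K\varphi_n\|\le A(s^2+E_n)^2\,\|1_\Sigma\varphi_n\|.$$

Since $e^{-2bE}(s^2+E)^4\le As^8e^{-bE}$ for $E\ge0$, it follows that

$$\|K\varrho\|_1^2\le As^{11}\sum_ne^{-bE_n}\|1_\Sigma\varphi_n\|^2\le As^{14}\max_{\mathbf x\in\Sigma}\varrho(\mathbf x,\mathbf x). \tag{S5}$$

Let $\mathbf B_t$ be a Brownian bridge of duration $b$. The Feynman–Kac formula [17], followed by Jensen's inequality in $t$, gives

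$$\varrho(\mathbf x,\mathbf x)\le(2\pi b)^{-3/2}\,\mathbb E\,e^{-\int_0^bV_0(\mathbf x+\mathbf B_t)dt}\le(2\pi b)^{-3/2}\max_t\mathbb E\,e^{-bV_0(\mathbf x+\mathbf B_t)}.$$

Each component of $\mathbf B_t$ is Gaussian with variance at most $b/4$, so $\mathbb E\,e^{|\mathbf B_t|^2/b}\le2^{3/2}$. The event $|\mathbf B_t|>s$ thus has probability at most $2^{3/2}e^{-s^2/b}$. Outside this event, $|\mathbf x+\mathbf B_t|\le3s$. Hence, for $\mathbf x\in\Sigma$,

$$\varrho(\mathbf x,\mathbf x)\le(2\pi b)^{-3/2}\big(e^{-bs^2/162}+2^{3/2}e^{-s^2/b}\big). \tag{S6}$$

Equations (S4)–(S6) prove Eq. (7), with $c=\tfrac12\min(b/162,\,1/b)$.

### E. Icosahedral pulse cycle. Dark state of $N$ molecules

*Available rotations.* In the rotating frame, a resonant pulse of phase $\varphi$ has a Hamiltonian proportional to $e^{i\varphi}L+e^{-i\varphi}L^\dagger$, where $L=|0\rangle\langle1|+\chi|1\rangle\langle2|$. One finds

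$$[[L,L^\dagger],L]=(2-\chi^2)\,|0\rangle\langle1|+\chi(2\chi^2-1)\,|1\rangle\langle2|.$$

This is linearly independent of $L$ because $\chi^2\ne1$. The generated Lie algebra therefore contains the two transitions separately and equals $su(3)$. Every element of $SU(3)$, including every spin-1 rotation, is then a finite product of such pulses [18].

*Averaged Hamiltonian.* Let $\mathbf n_1,\dots,\mathbf n_{12}$ be the vertices of an icosahedron. Choose spin-1 rotations $R_k$ with $R_kS_zR_k^\dagger=\mathbf n_k\cdot\mathbf S$. Apply $R_{k+1}^\dagger R_k$ to every molecule between intervals of length $\tau_c/12$, with $R_{13}=R_1$. In the frame that follows the pulses, the interaction during interval $k$ is

$$D(\mathbf n_k)=(R_k\otimes R_k)\,D\,(R_k\otimes R_k)^\dagger .$$

The operator $D$ commutes with the total $S_z$, so $D(\mathbf n)$ depends only on $\mathbf n$. An operator on two spins 1 has tensor rank at most four. The entries of $D(\mathbf n)$ are thus polynomials in $\mathbf n$ of degree at most four.

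The average over the icosahedron equals the average over the sphere for all polynomials of degree up to five [19]. The cycle average of $D$ is therefore its average over all rotations. Each $F=0,1,2$ occurs once in the pair space, so Schur's lemma gives Eq. (8) with

$$g_F=\frac{\mathrm{Tr}(P_FD)}{2F+1}.$$

The same argument replaces any diagonal one-molecule operator $h$ by $\mathrm{Tr}\,h/3$, even if $h$ depends on position.

The singlet is $(\sqrt2|02+\rangle-|11\rangle)/\sqrt3$. From Eq. (2),

$$g_0/d^2=\tfrac13(0.0213)+\tfrac23(-0.0937)-\tfrac{2\sqrt2}{3}(0.2503)=-0.291.$$

The orthogonal combination belongs to $F=2$ and has diagonal element $0.219\,d^2$. The other four $F=2$ states are the satellites, so

$$g_2/d^2=\tfrac15(0.357+0.032+0.219+0.287+0.029)=0.185.$$

Since $P_2|\xi\xi\rangle=|\xi\xi\rangle$, Eq. (9) follows. A pair of identical qutrits has no $F=1$ component, and the argument of Sec. B gives Eq. (10).

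*Finite cycle time.* Consider $N$ planar molecules of mass $M$ in a harmonic trap. Allow state-dependent one-body terms that are bounded together with their first two derivatives. Allow any closed generator that does not increase the norm and equals the dipolar Hamiltonian away from contact.

In the frame of the pulses, write $H(t)=\bar H+\tilde V(t)$, where $\tilde V$ is periodic with zero mean. The operator

$$G(t)=\frac1\hbar\int_0^t\tilde V(t')\,dt'$$

has coefficients of order $\tau_c$ and vanishes at multiples of $\tau_c$. Let $\Psi_0(t)$ be the state in Eq. (9), with $\Phi$ an eigenstate of $H_s$ of energy $\mathcal E$. Direct substitution gives

$$\big(i\hbar\partial_t-H(t)\big)(1-iG)\Psi_0=i\big(\tilde VG+[\bar H,G]\big)\Psi_0. \tag{S7}$$

The right side is a finite sum of terms of order $\tau_c$. Each contains $\Phi$ or $\nabla\Phi$, multiplied by bounded functions and inverse powers of the pair distances $\rho_{ij}$.

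To show that these terms are square integrable, we use Agmon's identity [20] with the weight $v=\max(\rho_{ij},\epsilon)^{-q}$:

$$\frac{\hbar^2}{2M}\int|\nabla(v\Phi)|^2+\int(V_s-\mathcal E)\,v^2|\Phi|^2=\frac{\hbar^2}{2M}\int|\nabla v|^2|\Phi|^2.$$

The total potential $V_s$ is at least $g_2/\rho_{ij}^3$ minus a constant, whereas $|\nabla v|^2\le2q^2v^2/\rho_{ij}^2$. Below some radius independent of $\epsilon$, the repulsion exceeds twice the sum of the competing terms. Larger distances contribute an amount bounded uniformly in $\epsilon$.

Letting $\epsilon\to0$ shows that $\rho_{ij}^{-q}\Phi$ and $\rho_{ij}^{-q}\nabla\Phi$ are square integrable for every $q$. Products involving different pairs follow from the Cauchy–Schwarz inequality. The same bounds let us approximate $(1-iG)\Psi_0$, in the graph norm of $H(t)$, by functions that vanish near contact. Equation (S7) therefore holds for any boundary condition there.

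Duhamel's formula now gives, at all multiples of $\tau_c$,

$$\|\Psi(t)-\Psi_0(t)\|\le\kappa\,\tau_c\,t, \tag{S8}$$

where $\kappa$ is finite, depends on $N$ and $\Phi$, and is independent of $\tau_c$ and $t$. Since $\|\Psi_0\|=1$, the probability that any reaction has occurred is at most $2\kappa\tau_ct$.

Finite combinations of eigenstates are dense, and neither evolution increases the norm. The convergence to Eq. (9) as $\tau_c\to0$ therefore holds at every fixed time, for every initial motional state.
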